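\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A statistical origin of log-periodic self-similarity with scaling ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nested log-periodic precursors with a common scaling ratio $\lambda\approx2$
have been reported in stock indices over a wide range of time-scales. We
derive this ratio, and its repetition on all levels, without assuming discrete
scale invariance. If the durations of rises and declines are independent and
share any strictly log-concave density, the most probable hierarchy of correct
three-point forecasts has $\lambda=2$ exactly on every level. For Brownian
log-prices we obtain the exact distribution of the log-period $\log\lambda$
among correct forecasts. At every resolution its maximum lies at
$2\le\lambda\le2.125$ without drift, and at $1.61\le\lambda\le2.4$ for any
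positive drift. Similar bounds hold for approximately correct forecasts. When
swings of size $h$ occur within a short time $T$ at volatility $\sigma$, the
ratio is asymptotically Gaussian with mean $2$ and standard deviation
$\sigma\sqrt T/(3h)$. The optimal hierarchy supports an explicit nowhere
differentiable function that is log-periodic at a dense set of critical times.
\end{abstract}

\maketitle

A number that recurs in unrelated complex systems usually points to a
mechanism that is insensitive to their details. One such number has come out
of the description of financial crashes as critical
points~\cite{SJB,FF,JLS}. If $x$ is the time remaining to the crash, the
scaling relation
\begin{equation}
F(\lambda x)=\gamma F(x)
\label{eq:F}
\end{equation}
is solved by $F(x)=x^\alpha P(\log x/\log\lambda)$, where
$\gamma=\lambda^\alpha$ and $P$ has period one. The power law is thus
modulated with the log-period $\log\lambda$. Three successive minima
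$t_1<t_2<t_3$, separated by $a=t_2-t_1$ and $b=t_3-t_2<a$, give both the
scaling ratio and a forecast of the critical time:
\begin{equation}
\lambda=\frac ab,\qquad \hat t_c=t_3+\frac{b}{\lambda-1}.
\label{eq:tc}
\end{equation}

Dro\.zd\.z, Ruf, Speth and W\'ojcik~\cite{DRSW} applied this rule to the
German index DAX. They found that the 1998 crash, the smaller declines before
it, and still smaller declines before those were each announced by three
minima. The ratios were 2.17, 2.06, 2.07, 2.26 and 2.1, and a similar pattern
in the Nasdaq gave 2.25. They proposed that log-periodicity forms a
self-similar hierarchy with a common $\lambda\approx2$. Later studies added
examples and put $\lambda=2$ forward as a possible law~\cite{DGRS,Bart}.
Sornette's review~\cite{Sorn} lists the recurrence of this value in growth,
rupture, earthquakes and finance as a puzzle. The explanations known to us
belong to particular models. They are Saleur's mean-field limit of a
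hierarchical lattice, reported in Ref.~\cite{Sorn}, and period-doubling
cascades in growth processes~\cite{HOSS}.

Financial log-periodicity has also been
questioned~\cite{Lalo,Feig,CF,BCP}, and the idea that noise can imitate it is
not new. The closest earlier work is that of Huang {\it et al.}~\cite{Huang},
who showed that integrated noise has a most probable spurious log-frequency.
That frequency is set by the logarithmic range of the analysis, so it is not a
fixed number. Graf v.~Bothmer~\cite{Both} derived the distribution of a
suitably normalized periodogram for Brownian noise. These studies do not treat
nested patterns. To our knowledge, the distribution of the
ratio~(\ref{eq:tc}) among successful forecasts has not been derived before.

The present paper shows that the success of the forecast itself selects
$\lambda=2$, and does so on all levels at once. The results are analytical,
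and the only market figures used are those published in Ref.~\cite{DRSW}.

We first need a definite meaning for a pronounced minimum. Following
Ref.~\cite{NP}, an $h$-minimum is the lowest point of a time interval at both
ends of which the log-price is higher by at least $h$. An $h$-maximum is
defined symmetrically. These points alternate and cut the chart into rises and
declines, which we call legs. Three successive $h$-minima and the next
$h$-maximum $t_c$ enclose five legs, with durations $\tau_1,\dots,\tau_5$. Put
\[
a=\tau_1+\tau_2,\qquad b=\tau_3+\tau_4,\qquad c=\tau_5,\qquad T=a+b+c .
\]
For $a>b$ we measure the quality of the forecast by the ratio of the realized
to the predicted waiting time,
\[
R=\frac{t_c-t_3}{\hat t_c-t_3}=\frac{(\lambda-1)c}{b},
\]
so that the forecast is exact when $R=1$. With $N=\lambda^2-1+R$,
\begin{equation}
a=\frac{T\lambda(\lambda-1)}N,\qquad b=\frac{T(\lambda-1)}N,\qquad
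c=\frac{TR}N .
\label{eq:abc}
\end{equation}
At fixed $T$ and $R$, the derivatives of $\log a$, $\log b$ and $\log c$ with
respect to $\lambda$ are $A/N$, $B/N$ and $-2\lambda/N$, where
\begin{equation}
A=\frac{(2\lambda-1)R+(\lambda-1)^2}{\lambda(\lambda-1)}>0,\qquad
B=\frac{R-(\lambda-1)^2}{\lambda-1},\qquad aA+bB=2\lambda c .
\label{eq:AB}
\end{equation}

To describe nesting, call a leg a wave of degree 0. A wave of degree $n$
consists of five successive waves of degree $n-1$, and their durations define
its $\lambda$ and $R$ as above. In a wave that begins with a decline, minima
and maxima exchange roles. A wave of degree $n\ge1$ is an {\it exact
hierarchy} if $R=1$ for the wave itself and for all its constituent waves of
positive degree. This condition concerns timing only, and it leaves every
ratio free to take any value above 1.

\medskip
{\bf Theorem 1.} {\it Let the leg durations be independent with density
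$e^{\varphi}$, where $\varphi$ is any strictly concave function on
$(0,\infty)$. Among exact hierarchies of given degree and total duration, the
joint density of the legs has a unique maximum. At this maximum every wave of
positive degree is divided in the proportion
\begin{equation}
2:2:1:1:2 ,
\label{eq:opt}
\end{equation}
and therefore has $\lambda=2$. For a five-leg pattern with any given $T$ and
$R$, the joint density is largest at a ratio lying between $1+\sqrt R$ and
$(1+\sqrt{1+8R})/2$.}
\medskip

{\it Proof.} For $R=1$, Eq.~(\ref{eq:abc}) gives
\begin{equation}
\frac bT=\frac{\lambda-1}{\lambda^2}
=\frac14-\frac{(\lambda-2)^2}{4\lambda^2}\le\frac14 .
\label{eq:quarter}
\end{equation}
Hence, for every strictly concave $\psi$,
\begin{equation}
\sum_{i=1}^5\psi(\tau_i)\le
3\psi\Big(\frac{T-b}3\Big)+2\psi\Big(\frac b2\Big)\le
3\psi\Big(\frac T4\Big)+2\psi\Big(\frac T8\Big).
\label{eq:jensen}
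\end{equation}
The first step is Jensen's inequality for the groups
$(\tau_1,\tau_2,\tau_5)$ and $(\tau_3,\tau_4)$. The second holds because the
middle expression is strictly concave in $b$, with its maximum at
$b=2T/5>T/4$. Equality throughout is equivalent to (\ref{eq:opt}), which does
have $R=1$.

Now set $\varphi_0=\varphi$ and
$\varphi_n(t)=3\varphi_{n-1}(t/4)+2\varphi_{n-1}(t/8)$. These functions are
strictly concave. By induction, using (\ref{eq:jensen}) with
$\psi=\varphi_{n-1}$, an exact hierarchy of degree $n$ has log-density at most
$\varphi_n(T)$. Equality holds precisely when (\ref{eq:opt}) holds in every
wave.

For general $R$, a maximum requires $\tau_1=\tau_2$ and $\tau_3=\tau_4$. By
(\ref{eq:AB}), the locally Lipschitz function
$L=2\varphi(a/2)+2\varphi(b/2)+\varphi(c)$ satisfies almost everywhere
\[
N\,\partial_\lambda L=bB\,[\varphi'(b/2)-\varphi'(a/2)]
+2\lambda c\,[\varphi'(a/2)-\varphi'(c)] .
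\]
The first term has the sign of $R-(\lambda-1)^2$, and the second has the sign
of $2R-\lambda(\lambda-1)$. Both are positive below the stated interval and
negative above it. $\square$

The mechanism can be read from Eq.~(\ref{eq:quarter}). Independent
log-concave durations favour equal legs, but a correct forecast forces two of
the five legs into at most a quarter of the available time. The ratio 2 is the
one that compresses them least. In the optimal hierarchy of degree $n$, the
successive last waves place minima at the distances
$T,T/2,T/4,\dots,T/2^{2n}$ from the peak. A long geometric progression thus
arises from three-point conditions alone. Since the maximizer does not depend
on $\varphi$, it is also the maximizer for any mixture of such models, for
example one with a random overall time-scale.

Theorem 1 identifies the most probable pattern. To find how often each ratio
occurs, we turn to the standard model in which the log-price is a Brownian
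motion with volatility $\sigma$ and drift $\nu\ge0$. We measure time in units
of $h^2/\sigma^2$ and put $\mu=\nu h/\sigma^2$. Neveu and Pitman~\cite{NP}
for $\mu=0$, and Faggionato~\cite{Fagg} for $\mu\ne0$, proved that successive
legs are independent. They also showed that the durations $\tau^+$ of rises
and $\tau^-$ of declines satisfy
\begin{equation}
{\mathbb E}\,e^{-s\tau^\pm}
=\frac{e^{\mp\mu}}{\cosh\delta\mp(\mu/\delta)\sinh\delta},\qquad
\delta=\sqrt{2s+\mu^2}.
\label{eq:laplace}
\end{equation}
The one leg covering the time origin has a different law and is excluded. By
independence, we may require the peak to be followed by a crash of any size
without changing the law of the five legs before it. At a given resolution,
large and small crashes therefore have statistically identical precursors.

Let $u$ be the density of $\tau^+$ and $v$ the density of $\tau^++\tau^-$.
The change of variables from $(\log a,\log b,\log c)$ to
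$(\log T,\log\lambda,\log R)$ has unit Jacobian. On the event $a>b$, the new
variables therefore have the density
\begin{equation}
G=a\,v(a)\;b\,v(b)\;c\,u(c),
\label{eq:G}
\end{equation}
with $a,b,c$ given by (\ref{eq:abc}). Conditioning on an exact forecast means
conditioning on $|R-1|<\varepsilon$ and letting $\varepsilon\to0$, which
amounts to setting $R=1$ in $G$ and normalizing.

\medskip
{\bf Theorem 2.} {\it For Brownian log-prices, and for all $h$ and $\sigma$,
the density of the log-period $\log\lambda$ among accepted forecasts is
strictly increasing for $\lambda<\lambda_-$ and strictly decreasing for
$\lambda>\lambda_+$. The interval $[\lambda_-,\lambda_+]$ is given below. The
statement holds both at each fixed $T$ and with $T$ unrestricted.}
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
accepted forecasts & no drift & any positive drift\\
\hline
$R=1$ & $[2,\ 2.125]$ & $[(1+\sqrt5)/2,\ 2.4]$\\
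$4/5\le R\le5/4$ & $[1.86,\ 2.3]$ & $[1.52,\ 2.6]$\\
\hline
\end{tabular}
\end{center}

{\it Proof.} It suffices to find the sign of $\partial_\lambda G$ at fixed $T$
and $R$, since monotonicity survives integration over these variables. For a
density $g$ and a constant $r$ chosen below, define
\[
\chi_g(t)=1+t\,\frac{d}{dt}\log\big[e^{rt}g(t)\big],\qquad
K(t)=e^{rt}u(t).
\]
Multiplying $G$ by $e^{r(a+b+c)}=e^{rT}$ does not affect its logarithmic
derivative in $\lambda$. Hence
\begin{equation}
D\equiv N\,\partial_\lambda\log G
=A\chi_v(a)+B\chi_v(b)-2\lambda\chi_u(c).
\label{eq:D}
\end{equation}

Consider first $\mu=0$, and take $r=\pi^2/8$. The transforms of $u$ and $v$
are $1/\cosh\sqrt{2s}$ and its square. Inverting them by residues, or by
expansion in $e^{-\sqrt{2s}}$, gives the classical series~\cite{BPY}. With
Jacobi's identity
$\sum_{n\ge0}(-1)^n(2n+1)x^{n(n+1)/2}=\prod_{n\ge1}(1-x^n)^3$ they read
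\begin{align}
u(t)&=\frac\pi2e^{-rt}\prod_{n\ge1}\big(1-e^{-\pi^2nt}\big)^3
=\frac{2e^{-1/(2t)}}{\sqrt{2\pi t^3}}\prod_{n\ge1}\big(1-e^{-4n/t}\big)^3,
\label{eq:u}\\
v(t)&=e^{-rt}\sum_{n\ge0}\big[\pi^2(n+\tfrac12)^2t-1\big]e^{-\pi^2n(n+1)t/2}
=\frac{8e^{-2/t}}{\sqrt{2\pi t^3}}\,\theta(2/t),
\label{eq:v}
\end{align}
where $\theta(y)=\sum_{n\ge1}(-1)^{n-1}n^2e^{-(n^2-1)y}$. The first product
shows that $\log u$ is strictly concave, so Theorem 1 applies to driftless
Brownian motion. It also gives
\[
\chi_u(t)=1+3\sum_{n\ge1}\beta(\pi^2nt),\qquad \beta(y)=\frac y{e^y-1}.
\]
Since $\beta$ is positive, decreasing and strictly convex, $\chi_u$ is larger
than 1, decreasing and strictly convex. We claim that for all $t>0$
\begin{equation}
2\chi_u(t/2)<\chi_v(t)\le\tfrac52\chi_u(t/2).
\label{eq:key}
\end{equation}

For the lower bound, write
$te^{rt}v(t)=t^2\int_0^1K(xt)K((1-x)t)\,dx$. Logarithmic differentiation shows
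that $\chi_v(t)$ is a weighted average of $\chi_u(xt)+\chi_u((1-x)t)$, and
strict convexity gives the bound.

For the upper bound, suppose first that $t\ge2$. The terms with $n\ge1$ in the
first series of (\ref{eq:v}) are then positive and decreasing. Thus $e^{rt}v$
is at least $\pi^2t/4-1$ and its derivative is at most $\pi^2/4$, so that
\[
\chi_v(t)\le2+(\pi^2t/4-1)^{-1}<\tfrac52<\tfrac52\chi_u(t/2).
\]
If $t\le2$, put $y=2/t\ge1$. The second forms in (\ref{eq:u}) and
(\ref{eq:v}) give
\[
\chi_v(t)-2\chi_u(t/2)=\frac12-\frac{y\theta'(y)}{\theta(y)}
+6\sum_{n\ge1}\beta(4ny).
\]
The series for $\theta$ and $\theta'$ alternate with decreasing terms. Hence
$0<\theta\le1$ and $\theta'\ge12e^{-3y}-72e^{-8y}\ge11e^{-3y}$. Moreover,
\[
6\sum_{n\ge1}\beta(4ny)\le\frac{24ye^{-4y}}{(1-e^{-4})^3}<10\,ye^{-3y}.
\]
The difference is therefore below $\frac12<\frac12\chi_u(t/2)$, which proves
(\ref{eq:key}).

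Suppose that $\lambda\le2$ and $\lambda(\lambda-1)\le2R$. Then $B\ge0$ and
$c\ge a/2$, and (\ref{eq:AB}) gives $A+B\ge2\lambda c/a\ge\lambda$. By
(\ref{eq:key}) and the monotonicity of $\chi_u$,
\[
D>2(A+B-\lambda)\chi_u(a/2)\ge0 .
\]
This gives $\lambda_-=2$ for $R=1$ and $\lambda_-=1.86$ for $R\ge4/5$.

Suppose instead that $\lambda\ge2$ and $\lambda(\lambda-1)\ge2R$. Then
$B\le0$ and $c\le a/2$, so that
\[
\frac{D}{\chi_u(a/2)}\le\frac52A+2B-2\lambda
=\frac{(14\lambda-5)(R-1)-\lambda^2(8\lambda-17)}{2\lambda(\lambda-1)} .
\]
For $R=1$ this is negative when $\lambda>17/8$. For $R\le5/4$ it is negative
when $\lambda\ge2.3$, because $\lambda^2(8\lambda-17)-(14\lambda-5)/4$ equals
$0.606$ at $\lambda=2.3$ and increases from there. This settles the driftless
case.

Now let $\mu>0$. The denominators in (\ref{eq:laplace}) are entire functions
of $s$ of order $1/2$. Their zeros $s=-r_k^\pm$, $k\ge0$, are negative and
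simple, with $2r_k^\pm-\mu^2$ running through the eigenvalues of the
Sturm--Liouville operator $-y''$ under the conditions $y(0)=0$,
$y'(1)=\pm\mu y(1)$. The corresponding quadratic forms are
$\int_0^1y'^2\mp\mu y(1)^2$. The min-max principle gives $r_k^+\le r_k^-$, and
the inequality is strict because the two denominators have no common zero. By
Hadamard's factorization, $\tau^\pm$ has the law of $\sum_kE_k/r_k^\pm$, with
independent unit exponentials $E_k$. In particular $u$ and $v$ are smooth,
vanish at zero and are log-concave. Take $r=r_0^+$, the smallest of all the
rates. We need three facts.

First, $\chi_u$ and $\chi_v$ are nonincreasing and at least 1. Indeed, each of
$e^{rt}u(t)$ and $e^{rt}v(t)$ is proportional to a distribution function
${\mathbb P}\{\sum_jE_j/(r_j-r)\le t\}$, where $r_j$ runs over the remaining
rates of the variable concerned. The variables $\log E_j$ have log-concave
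densities, and the event is a convex set in these variables and $\log t$. By
Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave~\cite{Prek}, the probability is log-concave in $\log t$ for finite
sums. The same then holds in the limit, which proves the assertion.

Second,
\begin{equation}
\chi_u\le\chi_v\le\chi_{u*u}.
\label{eq:order}
\end{equation}
To see this, add an independent $Z\ge0$ to a variable with density $g=u$ or
$g=v$. The logarithmic derivative of the new density at $t$ is a weighted
average of $(g'/g)(t-Z)$, which is at least $(g'/g)(t)$ by log-concavity.
Taking $g=u$ and $Z=\tau^-$ gives the first inequality. The identity
\[
\frac{r_k^+}{r_k^++s}=\frac{r_k^-}{r_k^-+s}
\left[\frac{r_k^+}{r_k^-}+\Big(1-\frac{r_k^+}{r_k^-}\Big)
\frac{r_k^+}{r_k^++s}\right]
\]
shows that $\tau^+$ has the law of $\tau^-$ plus an independent nonnegative
variable. Taking $g=v$ gives the second inequality.

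Third, if $z=2c/a<1$, then
\begin{equation}
\chi_v(a)\le\Big(2+\frac1{1-z}\Big)\chi_u(c).
\label{eq:third}
\end{equation}
Put $m=\chi_u(c)\ge1$, so that $0\le tK'(t)/K(t)\le m-1$ for $t\ge c$. Let
\[
Q(a)=e^{ra}(u*u)(a)=2\int_0^{a/2}K(t)K(a-t)\,dt .
\]
Differentiation gives $aQ'(a)\le aK(a/2)^2+2(m-1)Q(a)$. For $c\le t\le a/2$
we have $K(t)\ge(2t/a)^{m-1}K(a/2)$ and $K(a-t)\ge K(a/2)$. Hence
\[
Q(a)\ge aK(a/2)^2\,\frac{1-z^m}m\ge aK(a/2)^2\,\frac{1-z}m .
\]
It follows that $\chi_{u*u}(a)\le2m-1+m/(1-z)$, and (\ref{eq:order}) yields
(\ref{eq:third}).

If $\lambda(\lambda-1)\le R$, then $b<a\le c$ and $B>0$, so that
$A+B>2\lambda c/a\ge2\lambda$. The first two facts give
$D\ge(A+B-2\lambda)\chi_u(c)>0$. This proves both values of $\lambda_-$.

If $\lambda\ge\lambda_+$, then $B<0$ and $z<1$, and therefore
$D\le(A+B)\chi_v(a)-2\lambda\chi_u(c)$. By (\ref{eq:third}), this is negative
provided that
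\begin{equation}
\max(A+B,0)\Big(2+\frac1{1-z}\Big)<2\lambda .
\label{eq:last}
\end{equation}
Here
\[
A+B=R\Big(\frac1\lambda+\frac2{\lambda-1}\Big)-\frac{(\lambda-1)^2}\lambda,
\qquad z=\frac{2R}{\lambda(\lambda-1)} .
\]
Both quantities decrease with $\lambda$ and increase with $R$, so two checks
suffice. At $(\lambda,R)=(2.4,1)$ the left side of (\ref{eq:last}) is below
$1.03\times4.48<4.8$. At $(2.6,5/4)$ it is below $1.06\times4.51<5.2$.
$\square$

Although driftless Brownian motion is invariant under all rescalings, its
correct forecasts thus have a preferred log-period. The preference becomes
sharp when the oscillations stand out clearly from the noise, that is, when
$h\gg\sigma\sqrt T$. In our units this is the limit $T\to0$.

\medskip
{\bf Theorem 3.} {\it Fix $\mu$, and condition on an exact forecast of total
duration $T$. As $T\to0$, the variable $3(\lambda-2)/\sqrt T$ converges in law
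to a standard Gaussian. In the original units the limiting standard deviation
of $\lambda$ is $\sigma\sqrt T/(3h)$. If one conditions instead on an exact
hierarchy of any fixed degree, the proportions of all its waves converge in
probability to (\ref{eq:opt}). In particular, all its ratios converge to 2.}
\medskip

{\it Proof.} Let $u_\pm$ be the densities of $\tau^\pm$, and let $u_0$ be the
driftless density (\ref{eq:u}). The function $\tanh\sqrt{2s}/\sqrt{2s}$ is the
Laplace transform of the positive integrable function
$\ell(t)=\sum_{n\ge0}e^{-\pi^2(n+1/2)^2t/2}$. Expanding (\ref{eq:laplace}) in
a geometric series for large $s$ gives
\[
e^{\pm\mu+\mu^2t/2}u_\pm(t)=\sum_{k\ge0}(\pm\mu)^k\,(u_0*\ell^{*k})(t).
\]
Near zero $u_0$ is increasing, so the $k$-th term is at most
$u_0(t)(\mu\int_0^t\ell)^k$ in modulus. Thus
$u_\pm(t)=e^{\mp\mu}u_0(t)(1+o(1))$ as $t\to0$, and $v=u_+*u_-$ is asymptotic
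to the driftless density (\ref{eq:v}). For $R=1$,
\[
\frac4a+\frac4b+\frac1c
=\frac1T\Big[28+\frac{(\lambda-2)^2(\lambda+7)}{\lambda-1}\Big].
\]
By (\ref{eq:G}), the conditional density of $\log\lambda$ is proportional to
\begin{equation}
(1+o(1))\,\frac{\lambda^{5/2}}{\lambda-1}
\exp\Big[-\frac{(\lambda-2)^2(\lambda+7)}{2T(\lambda-1)}\Big].
\label{eq:sharp}
\end{equation}
The error is uniform in $\lambda$ because $a,b,c\le T$. The exponent vanishes
only at $\lambda=2$, where it behaves as $-9(\lambda-2)^2/(2T)$. The
exponential dominates the prefactor as $\lambda\to1$ and as
$\lambda\to\infty$. Laplace's method gives the Gaussian limit.

For a hierarchy, describe each wave by $\log\lambda$, $\log R$, $\tau_1/a$ and
$\tau_3/b$, and set every $R$ equal to 1. Let $w_i$ be the leg durations
divided by $T$. The remaining coordinates have a density proportional to
\[
(1+o(1))\;J\prod_iw_i^{-3/2}\,\exp\Big[-\frac1{2T}\sum_i\frac1{w_i}\Big].
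\]
The Jacobian $J$ is the product over waves of $a^2b^2c/(a+b+c)$, with
durations measured in units of $T$. It is positive, continuous and independent
of $T$. It is also integrable, since each factor is at most
$(\lambda-1)/\lambda^2$. The product $\prod_iw_i^{-3/2}e^{-1/(2w_i)}$ is
bounded. Finally, $\sum_i1/w_i$ has compact sublevel sets, and the induction
in Theorem 1 with $\varphi(t)=-1/t$ shows that (\ref{eq:opt}) is its unique
minimizer. Laplace's method shows that the law concentrates there. $\square$

Such strongly pronounced patterns are rare in Brownian motion, and for
ordinary patterns the distribution of $\lambda$ is broad. A solvable case
shows its width and also shows what happens with more than three minima. Let
the legs be independent gamma variables with shape $\kappa$ and a common
scale. Require $k$ successive minima to form a geometric progression that
accumulates at the peak, again with vanishing relative tolerances. With
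$q=1/\lambda$, the gaps are $T(1-q)q^j$ for $0\le j\le k-2$, and the last leg
is $Tq^{k-1}$. The gaps have shape $2\kappa$ and the last leg has shape
$\kappa$. Multiplying the densities of their logarithms, as in (\ref{eq:G}),
gives a density of $\log\lambda$ proportional to
\begin{equation}
\big[(1-q)^2q^{k-1}\big]^{\kappa(k-1)},\qquad
\text{with its maximum at}\quad\lambda=\frac{k+1}{k-1}.
\label{eq:gamma}
\end{equation}
For $k=3$ the maximum is at exactly 2 for every $\kappa$, and $q$ has the law
${\rm Beta}(4\kappa,4\kappa+1)$. The choice $\kappa=3/2$ matches the mean and
variance of driftless Brownian legs and gives $q$ a standard deviation of
about 0.13.

This marks the limits of what has been explained. The six three-minimum values
of Ref.~\cite{DRSW} lie where the theorems place the peak, but they cover an
interval of only 0.04 in $q$. Our results do not account for so small a
scatter. The same paper reports $\lambda\approx2.15$ for four minima and
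$\lambda\approx1.7$ for six, both above the values $5/3$ and $7/5$ given by
(\ref{eq:gamma}). Those minima were chosen by eye from rising charts, whereas
we use a fixed threshold and impose no further condition on price levels, so
the comparison is not a significance test. The location of the maximum of a
broad density also depends on the variable used, and Theorem 2 refers
specifically to the log-period.

In conclusion, a nested hierarchy with $\lambda=2$ on every level is the most
probable form that correct three-point forecasts can take, for every strictly
log-concave law of independent, identically distributed leg durations. For
Brownian prices a preference for ratios near 2 holds at every resolution,
survives forecast errors and any positive drift, and becomes exact for
strongly pronounced oscillations. None of this shows that real markets lack
discrete scale invariance. It does show that finding $\lambda\approx2$ on
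several time-scales is to be expected without it. Evidence for a dynamical
origin should be sought in the scatter of $\lambda$ and in its dependence on
the number of minima, with the minima selected by a rule fixed in advance.

Finally, the optimal timing supports a function of the Weierstrass type, as
anticipated in Ref.~\cite{DRSW}. Related functions have been studied as
trigonometric series~\cite{GS,ZS,Bart}. We use instead the recursive method of
Mandelbrot's price cartoons~\cite{Mand}, with a five-leg generator like that
of Elliott's chart patterns~\cite{Ell}. The durations
$(w_i)=(2,2,1,1,2)/8$ come from Theorem 1, while the heights are our choice.
For $0<\alpha<1$ put $p=2^{-\alpha}$ and
\[
(\eta_i)=\big(1-p+p^2,\ -p^2,\ p(1-p+p^2),\ -p^3,\ p^2\big).
\]
Let $s_i$ and $y_i$ be the partial sums of the $w_i$ and the $\eta_i$, with
$s_0=y_0=0$. Since $y_5=1$ and $|\eta_i|<1$, the contraction principle gives a
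unique continuous $W$ on $[0,1]$ with $W(0)=0$, $W(1)=1$ and
\begin{equation}
W(s_{i-1}+w_it)=y_{i-1}+\eta_iW(t),\qquad 0\le t\le1,\quad i=1,\dots,5 .
\label{eq:W}
\end{equation}
Because $p>1/2$, all five numbers $|\eta_i|/w_i$ exceed 1. The slopes of the
chords across the nested waves containing any given point therefore diverge in
modulus, and $W$ is nowhere differentiable.

Let $F(x)=1-W(1-x)$. The third and fourth legs are a copy of the first and
second, reduced by $1/2$ in time and by $p$ in height. This gives
$F(x/2)=pF(x)$ for $1/2\le x\le1$. The fifth leg gives $F(x/4)=p^2F(x)$ on all
of $[0,1]$. If the first relation holds at $2x$, then
$F(x/2)=p^2F(2x)=pF(x)$, so by induction it holds on all of $(0,1]$. Hence $F$
obeys Eq.~(\ref{eq:F}) exactly, with $\lambda=2$ and $\gamma=2^\alpha$. By
(\ref{eq:W}), every wave is an affine copy of the whole. The same log-periodic
law therefore holds before each of a dense set of turning points.

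\end{document}
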